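\documentclass{amsart}
\usepackage{enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,amsfonts,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Wb}{\overline{W}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\pr}{pr}
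\DeclareMathOperator{\hgt}{ht}

\title[Bruhat decompositions beyond finite type]{Universality and exactness for Bruhat decompositions beyond finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lescure associated to an expected decomposition of a C$^*$-algebra over a Coxeter system $(W,S)$ a reduced C$^*$-algebra $A^r$ and a covariance C$^*$-algebra $\mathscr{C}\supset A^r$. He proved a universal property for $\mathscr{C}$ under three hypotheses: finite rank, faithfulness and finite type. We remove the first two and determine when the third can be removed: $\mathscr{C}$ is presented by its spherical parabolic subalgebras, for all decompositions, if and only if $(W,S)$ is of type FC.

We then show that nuclearity or exactness of the spherical parabolic subalgebras of $A^r$ always passes to $\mathscr{C}$ if and only if $(W,S)$ is right-angled. Exactness of $A^r$ needs no restriction: for every Coxeter system and every expected decomposition, $A^r$ is exact if and only if its spherical parabolic subalgebras are.
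\end{abstract}
\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system. Let $A=\overline{\sum_{w\in W}L_{i,j}(w)}$, $i,j\in\mathscr{I}$, be an expected $W$-decomposition of a unital C$^*$-algebra in the sense of Lescure \cite{Les26}. Such decompositions arise from groups acting on buildings, from amalgamated free products and from graph products. The algebra $A$ acts on a $W$-graded Fock module, with image the reduced C$^*$-algebra $A^r$. Adjoining the projections onto the words that begin with a given generator, we obtain the covariance C$^*$-algebra $\mathscr{C}$.

The main theorem of Lescure \cite[Theorem 4.18]{Les26} is a universal property for $\mathscr{C}$. It assumes that $S$ is finite, that the Borel subalgebras act faithfully on the modules $\mathcal{X}_i(s)$ of words of length one, and that these modules are finitely generated. The last condition, called finite type, means local finiteness for a building and finite-dimensional vertex algebras for a graph product. Beyond finite type, universal properties and nuclearity criteria were obtained by Hasegawa \cite{Has19} for amalgamated free products and by Klisse \cite{Kli25} for graph products. In both cases $W$ is right-angled.

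Without finite type the Borel subalgebras no longer control $\mathscr{C}$, as free products show, and the natural local data are the covariance algebras of the spherical subsets $I\subset S$. We call a compatible family of representations of these algebras \emph{covariant} if it kills every product of generators that vanishes on the Fock module for a purely Coxeter-theoretic reason (Definition \ref{covariant}). The representations of \cite{Les26} give such families. Let $\Phi$ be the canonical surjection from the universal C$^*$-algebra of covariant representations onto $\cK(\ell^2\mathscr{I})\otimes\mathscr{C}$.

A generator $s$ is \emph{of finite type} if all the modules $\mathcal{X}_i(s)$ are finitely generated. A subset $I\subset S$ is \emph{$2$-spherical} if it is finite and $m_{s,t}<\infty$ for all $s,t\in I$. The system $(W,S)$ is \emph{of type FC} if all its $2$-spherical subsets are spherical. In the following statements $S$ may be infinite and no faithfulness is assumed.

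\begin{introtheorem}[Theorems \ref{universal} and \ref{nonFC}]\label{A}
The map $\Phi$ is an isomorphism whenever every irreducible $2$-spherical subset of $S$ is spherical or consists of generators of finite type. It is an isomorphism for all expected $W$-decompositions if and only if $(W,S)$ is of type FC.
\end{introtheorem}

In particular, Lescure's theorem holds for every decomposition of finite type (Corollary \ref{lescure}). Our proof does not analyse the diagonal subalgebra. Its steps are the following.
\begin{itemize}
\item From a covariant representation, build a compatible representation of the algebra $C(\Wb)$ of continuous functions on the bordification of $W$.
\item If some $m_{s,t}$ is infinite, write the covariance algebra as a reduced amalgamated free product of smaller covariance algebras, and apply Hasegawa's theorem.
\item If an irreducible component of $S$ is of finite type, remove it by using the amenability theorem of L\'ecureux \cite{Lec10} and Klisse \cite{Kli23}.
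\end{itemize}
The same steps reduce nuclearity, exactness, WEP and LLP of $\mathscr{C}$ to parabolic covariance algebras (Theorem \ref{approx}). One would like to go further and use only the parabolic subalgebras of $A^r$, as Hasegawa and Klisse do.

\begin{introtheorem}[Corollary \ref{rightangled} and Theorem \ref{wild}]\label{B}
If $(W,S)$ is right-angled and the spherical parabolic subalgebras of $A^r$ are nuclear (resp.\ exact), then $\mathscr{C}$ is nuclear (resp.\ exact). If $(W,S)$ is not right-angled, then some commutative C$^*$-algebra has an expected $W$-decomposition, with all Borel subalgebras equal to $\mathbb{C}$, for which $\mathscr{C}$ is not exact.
\end{introtheorem}

The examples are a C$^*$-algebraic version of Tits' free generalized polygons \cite{Tit77}. A related loss of exactness, for product systems that are not compactly aligned, appears in \cite{KP26}. By Theorem \ref{B}, exactness of $A^r$ cannot in general be proved by embedding it in $\mathscr{C}$. It holds nevertheless.

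\begin{introtheorem}[Theorem \ref{exact}]\label{C}
For every Coxeter system and every expected $W$-decomposition, $A^r$ is exact if and only if its spherical parabolic subalgebras are exact.
\end{introtheorem}

This contains the exactness theorems of Dykema for amalgamated free products \cite{Dyk04}, of Caspers and Fima for graph products \cite{CF17}, and of Lescure for $A^r$ in finite type. The new ingredient is a Wold-type decomposition governed by the CAT(0) metric of the Davis complex.

Section \ref{section2} fixes notation and introduces induction from parabolic subalgebras. Section \ref{section3} proves Theorem \ref{A}, and Section \ref{section4} proves Theorems \ref{B} and \ref{C}. The symbol $\otimes$ between C$^*$-algebras denotes the minimal tensor product. We refer to \cite{BO08} for approximation properties and to \cite{AB08,BB05,Dav08} for Coxeter groups and buildings.

\section{Decompositions and their parabolic subalgebras}\label{section2}

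\subsection{The bordification of a Coxeter group}

We write $\leq$ for the right weak order, so that $u\leq w$ means that $u$ is a prefix of $w$. Meets $u\wedge v$ always exist, and the join $u\vee v$ exists when $u$ and $v$ have a common upper bound. Let $D(s)=\{w\mid w\geq s\}$. Left multiplication by $s$ is an order isomorphism from $D(s)$ onto $W\setminus D(s)$.

For $J\subset I\subset S$, let $W_I^J$ be the set of minimal length representatives of $W_I/W_J$, and let ${}^JW$ be that of $W_J\backslash W$. Each $w$ is uniquely a product of some $w_J\in W_J$ and an element of ${}^JW$. By Deodhar's lemma, if $u\in W_I^J$ and $s\in I$, then either $su\in W_I^J$, or $su=ut$ for some $t\in J$. We put $s*u=su$ in the first case and $s*u=u$ in the second.

The group $W$ acts on $\ell^\infty(W)$ by $\alpha_w(f)(v)=f(w^{-1}v)$. Let $P_w$ be the indicator function of $\{v\mid v\geq w\}$. These functions are linearly independent, and $P_uP_v$ equals $P_{u\vee v}$ if the join exists and $0$ otherwise. Moreover
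\begin{equation}\label{translate}
\alpha_s(P_w)=P_{sw}P_s^\perp\qquad(w\geq s).
\end{equation}
It follows that the span of the $P_w$ is a $W$-invariant $*$-algebra, and that it is a directed union of finite-dimensional C$^*$-algebras. We denote its closure by $C(\Wb)$. When $S$ is finite, $\Wb$ is the bordification of \cite{Kli23}, and $C(\Wb)$ contains the indicator function $1_w$ of each $w\in W$.

For a reflection $r$, the indicator function $N_r$ of $\{w\mid l(rw)<l(w)\}$ is a translate of some $P_s$, so it belongs to $C(\Wb)$. The indicator function of the set of $v$ such that $u\cdot v$ is reduced is
\begin{equation}\label{Qu}
Q_u=\alpha_u^{-1}(P_u)=\prod_{r:\ l(ur)<l(u)}N_r^\perp.
\end{equation}

When $S$ is finite, the action of $W$ on $\Wb$ is amenable \cite{Lec10,Kli23}. We need the almost equivariant measures to be carried by prefixes, as they are in L\'ecureux's work with sectors. This can be deduced from amenability alone.

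\begin{lemma}\label{folner}
Let $K\subset S$ be finite and let $\varepsilon>0$. There is a finitely supported family $(g_u)_{u\in W_K}$ of nonnegative functions in $C(\Wb)$ such that $g_u(w)$ depends only on $w_K$ and
\[
g_u=g_uP_u,\qquad \sum_ug_u^2=1,\qquad \sum_u|g_u-\alpha_s(g_{su})|^2\leq\varepsilon\quad(s\in K).
\]
\end{lemma}
\begin{proof}
The map $w\mapsto w_K$ is $W_K$-equivariant, and $P_u(w)=P_u(w_K)$ for $u\in W_K$. So we may assume that $K=S$. By amenability there are a finite set $V\subset W$ and a continuous map $w\mapsto\beta^w$ from $\Wb$ to $\mathrm{Prob}(V)$ such that $\|s\beta^w-\beta^{sw}\|_1\leq\varepsilon$ for all $s\in S$.

The functions $\alpha_v^{-1}(P_s)$, for $v\in V$ and $s\in S$, cut $W$ into finitely many parts. Choose a point in each part, and let $\nu(w)$ be the point chosen in the part of $w$. For $v,w\in W$ put
\[
\theta(v,w)=\bigl(v\,\nu(v^{-1}w)\bigr)\wedge w .
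\]
If $v\in V$, then $v\,\nu(v^{-1}w)$ and $w$ are both in $D(s)$ or both outside $D(s)$. Hence $\theta(sv,sw)=s\,\theta(v,w)$.

Let $\mu^w$ be the image of $\beta^w$ under $\theta(\cdot,w)$. It is carried by the prefixes of $w$. The measure $s\mu^w$ is the image of $s\beta^w$ under $\theta(\cdot,sw)$, so $\|s\mu^w-\mu^{sw}\|_1\leq\varepsilon$. For fixed $c$, the meet $c\wedge w$ is determined by the values $P_u(w)$ for $u\leq c$. Thus $w\mapsto\mu^w(u)$ belongs to $C(\Wb)$, and it vanishes for all but finitely many $u$. Take $g_u(w)=\mu^w(u)^{1/2}$.
\end{proof}

\subsection{Reduction to a Bruhat decomposition}\label{reduction}

Products of subspaces will always be linear spans of products. Recall from \cite{Les26} that an \emph{expected $W$-decomposition} of a unital C$^*$-algebra $A$ is a family of subspaces $L_{i,j}(w)$, for $i,j\in\mathscr{I}$ and $w\in W$, with the following properties.
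\begin{itemize}
\item For all $i,j$, the sum $\sum_wL_{i,j}(w)$ is dense in $A$, and $L_{i,j}(w)^*=L_{j,i}(w^{-1})$.
\item $L_{i,j}(e)=0$ for $i\neq j$. Each $L_{i,i}(e)$ is a unital $*$-subalgebra, and $L_{i,j}(w)$ is a bimodule over $L_{i,i}(e)$ and $L_{j,j}(e)$.
\item $L_{i,j}(s)L_{j,k}(w)\subset L_{i,k}(sw)+L_{i,k}(w)$, and $L_{i,k}(sw)=\sum_jL_{i,j}(s)L_{j,k}(w)$ if $l(sw)>l(w)$.
\item There are conditional expectations $E_i$ onto the Borel subalgebras $B_i=\overline{L_{i,i}(e)}$ that vanish on $L_{i,i}(w)$ for $w\neq e$.
\end{itemize}
The reduced algebra $A^r$ is the image of $A$ acting on the direct sum $\mathcal{X}$ of the modules $L^2(A,E_j)$, and $F_{i,j}(w)$ is the image of $L_{i,j}(w)$. For each $i$ one has $\mathcal{X}=\bigoplus_w\mathcal{X}_i(w)$, where the $j$-th component of $\mathcal{X}_i(w)$ is the closure of the image of $L_{i,j}(w)$. Let $p_{i,s}$ be the projection onto $\bigoplus_{w\geq s}\mathcal{X}_i(w)$. We put
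\[
\mathscr{C}=C^*(A^r,\ p_{i,s}\mid i\in\mathscr{I},s\in S).
\]
The global covariance algebra of \cite{Les26} is generated by the $B_i$ and the operators $p_{i,s}ap_{j,s}$ and $p_{i,s}ap_{j,s}^\perp$, for $a\in F_{i,j}(s)$. It is contained in $\mathscr{C}$, with equality as soon as it contains the $p_{i,s}$. This is so in finite type, for groups, and in all our counterexamples.

To remove the indices we pass to matrices. Let $\cK=\cK(\ell^2\mathscr{I})$, with matrix units $e_{ij}$, and set
\[
\cA=\cK\otimes A^r,\qquad F(w)=\sum_{i,j}e_{ij}\otimes F_{i,j}(w),\qquad \cB=\overline{F(e)}\cong\bigoplus_iB_i.
\]
Let $E:\cA\to\cB$ be given by $E(e_{ij}\otimes a)=\delta_{i,j}e_{ii}\otimes E_i(a)$. Let $X=L^2(\cA,E)$, write $\hat x\in X$ for the image of $x\in\cA$, and let $X(w)$ be the closure of the image of $F(w)$. The axioms and \cite[Proposition 2.13]{Les26} give:
\begin{enumerate}[label=\textbf{(D\arabic*)}]
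\item $\sum_wF(w)$ is dense in $\cA$, $F(w)^*=F(w^{-1})$, $F(s)F(s)\subset F(s)+F(e)$, and $F(u)F(v)=F(uv)$ when $u\cdot v$ is reduced.
\item $\cB$ contains an approximate unit of $\cA$, $E(F(w))=0$ for $w\neq e$, and $\cA$ acts faithfully on $X=\bigoplus_wX(w)$.
\item When $u\cdot v$ is reduced, $\hat x\otimes\hat y\mapsto\widehat{xy}$ defines a unitary $X(u)\otimes_\cB X(v)\to X(uv)$.
\end{enumerate}
We call any such data a \emph{system}. Our general arguments use only (D1)--(D3).

Let $p_s$ be the projection onto $\bigoplus_{w\geq s}X(w)$. For $a\in F(s)$ put $a^\dagger=p_sap_s^\perp$ and $\partial(a)=p_sap_s$. Then $p_s^\perp ap_s^\perp=0$, so $a=\partial(a)+a^\dagger+((a^*)^\dagger)^*$. For $I\subset S$ define
\[
\cA_I=\overline{\sum_{w\in W_I}F(w)},\qquad \cC_I=C^*(\cA_I,\ \cB p_s\mid s\in I),\qquad X_I=\bigoplus_{w\in W_I}X(w).
\]
Each $p_s$ with $s\in I$ is a multiplier of $\cC_I$, and $\cC:=\cC_S=\cK\otimes\mathscr{C}$.

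The $\cA_I$ are the \emph{parabolic subalgebras} of the introduction. If $\mathscr{I}$ is a singleton, they are subalgebras of $A^r$. In general $\cA_I$ is nuclear or exact if and only if all its corners $\overline{\sum_{w\in W_I}F_{i,i}(w)}\subset A^r$ are. For a group acting on a building, these corners are the reduced C$^*$-algebras of the stabilizers of the residues of type $I$.

By (D3) we have $X\cong X_I\otimes_\cB\bigoplus_{v\in{}^IW}X(v)$, and $\cC_I$ acts on the first factor. Hence $\cC_I$ acts faithfully on $X_I$, and $\cA_I$ is a system of type $W_I$ with covariance algebra $\cC_I$. Likewise, if $\cQ$ is a unital C$^*$-algebra, then the subspaces $F(w)\odot\cQ$ make $\cA\otimes\cQ$ a system. Its Fock module is the exterior tensor product of $X$ and $\cQ$, so its parabolic covariance algebras are the $\cC_I\otimes\cQ$.

A generator $s$ is of finite type exactly when $\cB$ acts on $X(s)$ by compact operators, and we take this as the definition for systems. In that case, by computing on $X_{\{s\}}$, we get
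\begin{equation}\label{compact}
\cB p_s\cup\partial(F(s))\subset\overline{\operatorname{span}}\{x^\dagger(y^\dagger)^*\mid x,y\in F(s)\}.
\end{equation}

\subsection{Induction}

Let $J\subset I$ and let $\iota:X_J\to X_I$ be the inclusion.

\begin{lemma}\label{induction}
The formula $E_J(T)=\iota^*T\iota$ defines a conditional expectation $\cC_I\to\cC_J$. It has a faithful GNS representation and vanishes on $F(w)$ for $w\in W_I\setminus W_J$. Every nondegenerate representation $\sigma$ of $\cC_J$ on $H$ induces a representation $\Ind\sigma$ of $\cC_I$ on $\bigoplus_{u\in W_I^J}X(u)\otimes_\cB H$, whose compression to $X(e)\otimes_\cB H=H$ is $\sigma\circ E_J$. For $x\in F(u)$, $h\in H$ and $s\in I$:
\begin{enumerate}[label=(\roman*)]
\item if $a\in\cA_I$ and $ax=\sum_kx_kb_k$, with $x_k\in F(u_k)$, $u_k\in W_I^J$ and $b_k\in\cA_J$, then $a$ sends $\hat x\otimes h$ to $\sum_k\hat x_k\otimes\sigma(b_k)h$;
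\item if $su\in W_I^J$, then $p_s$ sends $\hat x\otimes h$ to $P_s(u)\,\hat x\otimes h$, and if $su=ut$ with $t\in J$, then it sends $\hat x\otimes h$ to $\hat x\otimes\sigma(p_t)h$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y\subset\mathcal{L}(X_J,X_I)$ be the closed span of the operators $x\iota T$, where $x\in F(u)$, $u\in W_I^J$ and $T\in\cC_J$. For $x\in F(u)$ and $y\in F(u')$ with $u,u'\in W_I^J$, (D3) gives $\iota^*x^*y\iota=\delta_{u,u'}E(x^*y)$. So $Y$ is a Hilbert $\cC_J$-module isomorphic to $\bigoplus_uX(u)\otimes_\cB\cC_J$.

By (D1), $Y$ contains $F(w)\iota\cC_J$ for all $w\in W_I$, hence $\cA_IY\subset Y$. Moreover $p_sx\iota=P_s(u)x\iota$ if $su\in W_I^J$, and $p_sx\iota=x\iota p_t$ if $su=ut$. Therefore $Y=\overline{\cC_I\iota}$. It follows that $E_J$ takes values in $\cC_J$ and that $Y$ is its GNS module. The action of $\cC_I$ on $Y$ is faithful because $YX_J$ is dense in $X_I$. If $w\notin W_J$, then $F(w)X_J\subset\bigoplus_{v\in wW_J}X(v)$, so $E_J(F(w))=0$. Finally let $\Ind\sigma$ be the representation on $Y\otimes_\sigma H$.
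\end{proof}

\section{Universality of the covariance \texorpdfstring{C$^*$-algebra}{C*-algebra}}\label{section3}

\subsection{Covariant representations}

A \emph{letter} is one of the following symbols, where $b\in\cB$, $s\in S$ and $a\in F(s)$. Each letter has a \emph{shadow}, which is a partial bijection of $W$.
\begin{itemize}
\item The shadow of $b$ is the identity of $W$.
\item The shadow of $p_s$ and of $\partial(a)$ is the identity of $D(s)$. That of $p_s^\perp$ is the identity of $W\setminus D(s)$.
\item The shadow of $a^\dagger$ is the map $w\mapsto sw$ on $W\setminus D(s)$. That of $(a^\dagger)^*$ is its inverse.
\end{itemize}
The shadow of a word in these letters is the composition of their shadows. It records how the word moves the summands $X(w)$. In particular, a word with empty shadow acts as zero on $X$. An example is $p_sp_t$ when $m_{s,t}=\infty$.

\begin{definition}\label{covariant}
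A \emph{local representation} $\sigma$ on a Hilbert space $H$ is a family of nondegenerate representations $\sigma_I:\cC_I\to B(H)$, for $I$ spherical, compatible with inclusions. It is \emph{covariant} if every word with empty shadow is sent to zero. We denote by $\cC^{\max}$ the universal C$^*$-algebra generated by the $\sigma_I(\cC_I)$ for a covariant representation, and by $\Phi:\cC^{\max}\to\cC$ the canonical surjection.
\end{definition}

In \cite{Les26}, representations of $C(\Wb)$ are part of the data. We show that they can be recovered from Definition \ref{covariant}.

Let $\tilde\cA$ be the colimit of the $*$-algebras $\sum_{w\in W_I}F(w)$, for $I$ spherical, and let $\lambda:\tilde\cA\to\cA$ be the canonical map. By Matsumoto's theorem, the subspace $\tilde F(w)=F(s_1)\cdots F(s_n)$ of $\tilde\cA$ does not depend on the reduced expression $w=s_1\cdots s_n$. These subspaces, with $\tilde F(e)=F(e)$, span $\tilde\cA$ and obey the multiplication rules in (D1). We have $\lambda(\tilde F(w))=F(w)$, and we write $\hat x$ for $\widehat{\lambda(x)}$.

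\begin{definition}
An \emph{admissible pair} $(\pi,\psi)$ on $H$ consists of a $*$-homomorphism $\pi:\tilde\cA\to B(H)$, whose restriction to $F(e)$ extends to a nondegenerate representation of $\cB$, and a unital $*$-homomorphism $\psi:C(\Wb)\to\pi(\cB)'$, such that for all $s\in S$:
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item $\pi(F(s))$ commutes with $\psi(f)$ whenever $\alpha_s(f)=f$;
\item $\psi(P_s^\perp)\pi(F(s))\psi(P_s^\perp)=0$.
\end{enumerate}
The pair \emph{integrates on} $I\subset S$ if some representation $\sigma_I$ of $\cC_I$ agrees with $\pi$ on $\cB$ and on $F(s)$, and sends $p_s$ to $\psi(P_s)$, for all $s\in I$. It is \emph{saturated at} $s$ if $\pi(F(s))\psi(P_s^\perp)H$ is dense in $\psi(P_s)H$.
\end{definition}

For example, let $\cB$ act faithfully and nondegenerately on $H_0$. The \emph{Fock pair} acts on $X\otimes_\cB H_0$, with $\psi(f)$ equal to $f(w)$ on $X(w)\otimes_\cB H_0$. It integrates on $S$ to a faithful representation of $\cC$, and it is saturated at every $s$.

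We always extend $\psi$ to bounded Baire functions. Condition (A1) and the next lemma then hold for such functions, by taking bounded pointwise limits.

\begin{lemma}\label{creation}
Let $(\pi,\psi)$ be admissible and let $u\in W$. The formula $R_u(\hat x\otimes h)=\pi(x)\psi(Q_u)h$, for $x\in\tilde F(u)$, defines a partial isometry $R_u:X(u)\otimes_\cB H\to H$ with
\[
R_u^*R_u=1\otimes\psi(Q_u),\qquad \psi(\alpha_u(f))R_u=R_u(1\otimes\psi(f)).
\]
If the pair is saturated at every letter of a reduced expression of $u$, then $R_uR_u^*=\psi(P_u)$.
\end{lemma}
\begin{proof}
We have to show that, for $x,y\in\tilde F(u)$,
\[
\pi(x)\psi(fQ_u)=\psi(\alpha_u(f))\pi(x)\psi(Q_u),\qquad \psi(Q_u)\pi(x^*y)\psi(Q_u)=\pi(\langle\hat x,\hat y\rangle)\psi(Q_u).
\]
Suppose first that $u=s$, so that $Q_s=P_s^\perp$. The first identity follows from (A2) and from (A1) applied to $fQ_s+\alpha_s(fQ_s)$. The second follows from (A2), since $x^*y-E(x^*y)\in F(s)$.

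If $u=s\cdot v$ is reduced, then $Q_u=Q_v\,\alpha_v^{-1}(Q_s)$. The first identity for $v$ gives
\[
\pi(ax)\psi(Q_u)=\pi(a)\psi(Q_s)\,\pi(x)\psi(Q_v)\qquad(a\in F(s),\ x\in\tilde F(v)).
\]
Both identities follow by induction, using (D3). In the saturated case the same formula shows inductively that the range of $R_u$ is the closure of $\pi(F(s))\psi(Q_sP_v)H=\psi(P_u)\pi(F(s))\psi(Q_s)H$. This closure is $\psi(P_u)H$.
\end{proof}

\begin{proposition}\label{psi}
Let $\sigma$ be a local representation and let $\pi$ be the representation of $\tilde\cA$ that it defines. Then $\sigma$ is covariant if and only if there is an admissible pair $(\pi,\psi)$ with $\psi(P_s)=\sigma(p_s)$ for all $s$. In that case $\psi$ can be chosen with values in the von Neumann algebra generated by $\sigma$.
\end{proposition}
\begin{proof}
Suppose that $\psi$ exists. If a letter $\ell$ has shadow $w\mapsto zw$ with domain $D$, then
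\[
\sigma(\ell)=\sigma(\ell)\psi(1_D),\qquad \sigma(\ell)\psi(f)=\psi(\alpha_z(f))\sigma(\ell).
\]
For $a^\dagger$ and its adjoint this is Lemma \ref{creation}. For $\partial(a)$ it follows from (A1), because $fP_s$ is the product of $P_s$ and an $\alpha_s$-invariant function. These identities pass to words, so $\sigma$ is covariant.

Conversely, suppose that $\sigma$ is covariant. Let $\cJ_w$ be the closed span of the images of those words whose shadow is the identity of a subset of $\{v\mid v\geq w\}$. Then $\cJ_e$ is a unital C$^*$-algebra and each $\cJ_w$ is an ideal of it. If $u\vee v$ exists, then $\cJ_u\cJ_v\subset\cJ_{u\vee v}\subset\cJ_u\cap\cJ_v$. Otherwise $\cJ_u\cJ_v=0$ by covariance. Let $z_w$ be the projection onto $\overline{\cJ_wH}$, which is central in $\cJ_e''$. The $z_w$ multiply like the $P_w$, so $\psi(P_w)=z_w$ defines a unital $*$-homomorphism on $C(\Wb)$. Its range commutes with $\sigma(\cB)$ and with each $\sigma(\partial(a))$. Since $\sigma(p_s)\in\cJ_s$ and $\cJ_s\sigma(p_s^\perp)=0$, we have $z_s=\sigma(p_s)$. This gives (A2).

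By \eqref{translate}, the functions $P_w+P_{sw}P_s^\perp$ with $w\geq s$ span a dense subspace of the $\alpha_s$-invariant functions. Fix $w\geq s$ and let $T=\sigma(a^\dagger)$, where $a\in F(s)$. Comparing shadows, we get $T\cJ_{sw}T^*\subset\cJ_w$ and $T^*\cJ_wT\subset\cJ_{sw}$. Hence $Tz_{sw}=z_wTz_{sw}=z_wT$. As $T=z_sTz_s^\perp$, it follows that $T$ commutes with $z_w+z_{sw}z_s^\perp$. This proves (A1).
\end{proof}

The next lemma provides the intertwiners for both reduction steps.

\begin{lemma}\label{intertwiner}
Let $J\subset I$ and let $(\pi,\psi)$ be an admissible pair that integrates on $J$. Let $g=(g_u)_{u\in W_I^J}$ be a family of real Baire functions with $g_u=g_uP_u$ and $\sum_ug_u^2\leq c^2$. Then
\[
Z_g=\sum_u\psi(g_u)R_u:\bigoplus_{u\in W_I^J}X(u)\otimes_\cB H\longrightarrow H
\]
is $\cB$-linear and has norm at most $c$. If $s\in I$ satisfies $\alpha_s(g_u)=g_{s*u}$ for all $u$, then
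\[
Z_g\Ind\sigma_J(a)=\pi(a)Z_g\quad(a\in F(s)),\qquad Z_g\Ind\sigma_J(p_s)=\psi(P_s)Z_g.
\]
\end{lemma}
\begin{proof}
The norm estimate follows from $Z_gZ_g^*\leq\sum_u\psi(g_u^2)$. Put $k_u=\alpha_u^{-1}(g_u)$. For $x\in\tilde F(u)$ we have $Z_g(\hat x\otimes h)=\pi(x)\psi(k_u)h$. We compare this with the formulas of Lemma \ref{induction}.

Suppose that $su\in W_I^J$. Then $k_{su}=k_u$ and $ax\in\tilde F(su)+\tilde F(u)$, which gives the first identity on $X(u)\otimes_\cB H$. If $u\geq s$, then $g_u=g_uP_s$. Otherwise $su\geq s$, and $g_u=\alpha_s(g_{su})=g_uP_s^\perp$. This gives the second identity.

Suppose that $su=ut$ with $t\in J$. Then $\alpha_t(k_u)=k_u$ and $ax\in\tilde F(u)F(t)$, so the first identity follows from (A1) for $t$. The second follows from $\alpha_u(P_t)=P_s$.
\end{proof}

\subsection{Two reduction steps}

We use the following consequence of Hasegawa's universal property.

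\begin{theorem}[{\cite[Corollary 4.2.3]{Has19}}]\label{hasegawa}
For $k=1,2$, let $D\subset A_k$ be a unital inclusion with a conditional expectation $E_k$ whose GNS representation is faithful. Let $\sigma_k:A_k\to B(H)$ be unital representations that agree on $D$. Suppose that there are projections $q_1,q_2$ with $q_1+q_2=1$ and $q_k\sigma_k(a)q_k=\sigma_k(E_k(a))q_k$ for all $a\in A_k$. Then $\sigma_1$ and $\sigma_2$ extend to a representation of the reduced amalgamated free product $(A_1,E_1)\star_D(A_2,E_2)$.
\end{theorem}

\begin{proposition}\label{freestep}
Let $I\subset S$ be finite and let $s_1,s_2\in I$ satisfy $m_{s_1,s_2}=\infty$. An admissible pair that integrates on $I\setminus\{s_1\}$ and on $I\setminus\{s_2\}$ integrates on $I$.
\end{proposition}
\begin{proof}
Put $J=I\setminus\{s_1,s_2\}$ and $I_k=J\cup\{s_k\}$. Let $\chi_k$ be the product of the $N_r^\perp$ over the countably many reflections $r\in W_{I_k}\setminus W_J$. It is the indicator function of a closed $W_J$-invariant Baire subset of $\Wb$.

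We first claim that $\chi_1^\perp\chi_2^\perp=0$. Otherwise the open $W_J$-invariant set where $\chi_1=\chi_2=0$ contains some $w\in{}^JW$. Then $w_{I_k}\neq e$, which forces $w\geq s_k$ for $k=1,2$. This contradicts $m_{s_1,s_2}=\infty$.

By \eqref{Qu}, we have $\alpha_u(\chi_k)\leq P_u$ for $u\in W_{I_k}^J$. Moreover $\chi_k\,\alpha_u(\chi_k)=0$ for every $u\in W_{I_k}\setminus W_J$. Indeed, we may take $u$ of minimal length in $W_JuW_J$, and then $\alpha_u(\chi_k)\leq P_u\leq P_{s_k}\leq\chi_k^\perp$. So the functions $g_u=\alpha_u(\chi_k)$, $u\in W_{I_k}^J$, are pairwise orthogonal projections, and Lemma \ref{intertwiner} shows that $Z_g$ intertwines $\Ind\sigma_J$ with $\sigma_{I_k}$. If $\iota$ is the inclusion of the summand $u=e$, then $Z_g\iota=\psi(\chi_k)$ and $\psi(\chi_k)Z_g=\psi(\chi_k)\iota^*$. Therefore
\begin{equation}\label{jones}
\psi(\chi_k)\sigma_{I_k}(T)\psi(\chi_k)=\psi(\chi_k)\,\iota^*\Ind\sigma_J(T)\iota=\psi(\chi_k)\sigma_J(E_J(T))\qquad(T\in\cC_{I_k}).
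\end{equation}

Apply \eqref{jones} first to the Fock pair. An element of $\cC_{I_k}\cap\ker E_J$ sends the range of $\psi(\chi_k)$ into its orthogonal complement, which lies in the range of $\psi(\chi_{3-k})$. Both ranges contain $X_J\otimes_\cB H_0$. Hence $E_J$ vanishes on alternating products of such elements. By Lemma \ref{induction}, after adjoining a unit to each algebra, $\cC_I$ is the reduced amalgamated free product of $\cC_{I_1}$ and $\cC_{I_2}$ over $\cC_J$.

Now return to the given pair. The projections $q_1=\psi(\chi_1)$ and $q_2=1-q_1\leq\psi(\chi_2)$ commute with $\sigma_J(\cC_J)$. By \eqref{jones} they satisfy the hypothesis of Theorem \ref{hasegawa}, which provides $\sigma_I$.
\end{proof}

\begin{proposition}\label{finitestep}
Let $I=K\sqcup J$, where $K$ is finite and its elements commute with those of $J$. An admissible pair that integrates on $J$ and is saturated at every $s\in K$ integrates on $I$. More precisely, there are coisometries $Z_n:\bigoplus_{u\in W_K}X(u)\otimes_\cB H\to H$, each vanishing on all but finitely many summands, such that in norm
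\[
\sigma_I(T)=\lim_nZ_n\Ind\sigma_J(T)Z_n^*\qquad(T\in\cC_I).
\]
\end{proposition}
\begin{proof}
Here $W_I^J=W_K$. Let $g$ be given by Lemma \ref{folner} with $\varepsilon=n^{-2}$, and put $Z_n=Z_g$. By Lemma \ref{creation} we have $Z_nZ_n^*=\sum_u\psi(g_u^2)=1$.

For $t\in J$ we have $t*u=u$ and $(tw)_K=w_K$. So $Z_n$ intertwines the actions of $\cB$, $F(t)$ and $p_t$, by Lemma \ref{intertwiner}. For $s\in K$ put
\[
g'_u=g_uP_s^\perp+\alpha_s(g_{su}P_s^\perp).
\]
Then $\alpha_s(g'_u)=g'_{su}$. The second term vanishes unless $u\geq s$, so $g'_u=g'_uP_u$ by \eqref{translate}. Hence $Z_{g'}$ intertwines the actions of $F(s)$ and $p_s$. Since $g_u-g'_u=(g_u-\alpha_s(g_{su}))P_s$, we have $\|Z_n-Z_{g'}\|\leq1/n$.

Thus $(Z_n)$ asymptotically intertwines each generator of $\cC_I$, and hence each polynomial $T$ in the generators. The value of such a polynomial under $(\pi,\psi)$ is therefore $\lim_nZ_n\Ind\sigma_J(T)Z_n^*$, whose norm is at most the norm of $T$ in $\cC_I$.
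\end{proof}

\subsection{The universal property}

Call $I\subset S$ \emph{essential} if it is $2$-spherical and each of its irreducible components contains a generator that is not of finite type. The empty set is essential.

\begin{proposition}\label{essential}
An admissible pair that is saturated at the generators of finite type and integrates on every essential subset integrates on $S$.
\end{proposition}
\begin{proof}
Since $\cC$ is the inductive limit of the $\cC_I$ with $I$ finite, it suffices to treat finite $I$. We argue by induction on $|I|$. If $I$ is not $2$-spherical, apply Proposition \ref{freestep}. If $I$ is $2$-spherical but not essential, it has an irreducible component $K$ consisting of generators of finite type. Apply Proposition \ref{finitestep}.
\end{proof}

By \eqref{compact}, a pair that integrates on $\{s\}$ is saturated at $s$ whenever $s$ is of finite type.

\begin{theorem}\label{universal}
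Assume that every irreducible $2$-spherical subset of $S$ is spherical or consists of generators of finite type. Then $\Phi:\cC^{\max}\to\cC$ is an isomorphism. This applies to every decomposition of finite type, and to every expected decomposition when $(W,S)$ is of type FC.
\end{theorem}
\begin{proof}
By Proposition \ref{psi}, a covariant representation comes from an admissible pair that integrates on every spherical subset. By assumption, essential subsets are spherical. So the representation extends to $\cC$, by Proposition \ref{essential}.
\end{proof}

We now compare with \cite{Les26}. Suppose that all generators are of finite type. By \eqref{compact}, each $\cC_I$ is generated by $\cB$ and the operators $a^\dagger$ with $a\in F(s)$, $s\in I$. The corner $e_{ii}\cC e_{ii}=\mathscr{C}$ is therefore the based algebra $\mathscr{C}(i)$ of \cite{Les26}, which is thus independent of $i$.

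\begin{corollary}\label{lescure}
The map $\Phi_i:\mathscr{C}^{\max}(i)\to\mathscr{C}(i)$ of \cite[Theorem 4.18]{Les26} is an isomorphism for every expected decomposition of finite type, with no faithfulness assumption and for arbitrary $S$.
\end{corollary}
\begin{proof}
Let $(\rho^w_{i,j},\psi_i)$ be a covariant representation on $H_1$ in the sense of \cite[Section 4.1]{Les26}. On $H=\ell^2(\mathscr{I})\otimes H_1$, put $\psi=\bigoplus_i\psi_i$ and $\rho(e_{ij}\otimes\xi)=e_{ij}\otimes\rho^w_{i,j}(\xi)$. The axioms of \cite{Les26} say that $R_u(\xi\otimes h)=\rho(\xi)h$ satisfies the three identities of Lemma \ref{creation}. They also say that, for $\xi\in X(u)$ and $\eta\in X(v)$, the product $\rho(\xi)\rho(\eta)$ is $\rho(\xi\otimes\eta)$ if $u\cdot v$ is reduced and $0$ otherwise.

For spherical $I$ let $\chi_I=\prod_{s\in I}P_s^\perp$. Then $\chi_I\leq Q_u$ for $u\in W_I$, and $\sum_{u\in W_I}\alpha_u(\chi_I)=1$. So the $R_u$ assemble into a unitary $X_I\otimes_\cB\psi(\chi_I)H\to H$. This unitary yields a representation $\sigma_I$ of $\cC_I$ on $H$ with
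\[
\sigma_I(b)=\rho(\hat b),\qquad\sigma_I(a^\dagger)=\rho(\hat a),\qquad\sigma_I(p_s)=\psi(P_s).
\]
These formulas determine $\sigma_I$, so the $\sigma_I$ form a local representation. For $a\in F(s)$, the operator $\rho(\hat a)$ commutes with $\psi(f)$ when $\alpha_s(f)=f$. This gives (A1), and (A2) holds in $\cC_{\{s\}}$. By Proposition \ref{psi} and Theorem \ref{universal}, the $\sigma_I$ extend to $\cC$. If we start from the universal representation, the restriction of this extension to $e_{ii}\cC e_{ii}$ is inverse to $\Phi_i$.
\end{proof}

\subsection{Coxeter systems that are not of type FC}

Let $(\Delta,\delta)$ be a building of type $(W,S)$, not necessarily thick. The action of the trivial group on $\Delta$ gives a decomposition of $A=\mathbb{C}$ with $\mathscr{I}=\Delta$. Here $L_{x,y}(w)$ is $\mathbb{C}$ if $\delta(x,y)=w$, and $0$ otherwise. The algebra $\mathscr{C}\subset\ell^\infty(\Delta)$ is generated by the functions $P_s(\delta(x,\cdot))$, so it is commutative.

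An \emph{ideal chamber} is a function $\xi:\Delta\to W$ that is a pointwise limit of functions $\delta(\cdot,y)$. We say that $\Delta$ \emph{splits} if there are ideal chambers $\xi_0,\xi_1$ such that $\{x\mid\xi_0(x)\neq\xi_1(x)\}$ is a disjoint union of two nonempty sets $D_1,D_2$, and no spherical residue meets both $D_1$ and $D_2$.

\begin{lemma}\label{splits}
If $\Delta$ splits, then $\Phi$ is not injective.
\end{lemma}
\begin{proof}
An ideal chamber $\xi$ defines an admissible pair on $\ell^2\Delta$, in which $\cA=\cK$ acts in the usual way and $f$ acts by multiplication by $f\circ\xi$. It is a limit of components of the Fock pair, so it integrates on $S$.

Choose projections $q_1,q_2\in M_2(\mathbb{C})$ that do not commute. Put $q_x=q_1$ for $x\in D_1$ and $q_x=q_2$ otherwise. On $\ell^2\Delta\otimes\mathbb{C}^2$ let $\pi(a)=\lambda(a)\otimes1$ and $\psi=\bigoplus_x\psi_x$, where
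\[
\psi_x(f)=f(\xi_0(x))q_x+f(\xi_1(x))q_x^\perp.
\]
The choice of $q_x$ is irrelevant outside $D_1\cup D_2$, so on a given spherical residue we may take it constant. Hence, over each residue of spherical type $I$, the pair is the direct sum of those defined by $\xi_0$ and $\xi_1$. It is thus admissible and integrates on every spherical $I$. By Proposition \ref{psi} it defines a covariant representation.

As $\Delta$ is connected, some $x\in D_k$ is $s$-adjacent, for some $s$, to a chamber $x'\notin D_k$. Then $x'\notin D_1\cup D_2$. If $w=\xi_0(x')=\xi_1(x')$, we must have $\{\xi_0(x),\xi_1(x)\}=\{w,sw\}$, so $\psi_x(P_s)\in\{q_k,q_k^\perp\}$. An extension to $\cC=\cK\otimes\mathscr{C}$ would therefore give a representation of $\mathscr{C}$ whose image contains $q_1$ and $q_2$. This is impossible.
\end{proof}

\begin{lemma}\label{triangle}
If $S$ is $2$-spherical, $|S|=3$ and $W$ is infinite, then some building of type $(W,S)$ splits.
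\end{lemma}
\begin{proof}
There is a building $\Delta$ of this type with all panels infinite, by Ronan's construction \cite{Ron86} applied to free generalized polygons \cite{Tit77}. Let $\Delta^*\supset\Delta$ be the building of bounded sequences of chambers modulo a free ultrafilter. Each of its chambers defines an ideal chamber of $\Delta$. Realize chambers as Euclidean or hyperbolic triangles with angles $\pi/m_{s,t}$. Then $|\Delta^*|$ is CAT(0), and $|\Delta|$ is a convex subcomplex.

At most one angle of a chamber is right. Choose an edge $[v_1,v_2]$ of $|\Delta|$ such that the angles at $v_1$ and $v_2$ are acute, and a chamber $c\in\Delta^*\setminus\Delta$ containing it. Let $y$ be the third vertex of $c$, and let $z$ be the foot of the altitude from $y$. It lies in the interior of $[v_1,v_2]$. The chambers of the residue $R_y$ at $y$ are the edges of the link of $y$. This link is a graph of girth $2\pi$ whose edges have length at most $\pi/2$. Let $\pr:\Delta^*\to R_y$ be the projection. The edge $\pr(x)$ contains the directions from $y$ to the interior points of $x$.

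For $p\in|\Delta|\setminus\{z\}$ we have $\angle_z(y,p)\geq\pi/2$, since $c\notin\Delta$. Hence $\angle_y(z,p)<\pi/2$. So $\pr(\Delta)$ is contained in the union $T$ of those edges of the link that come within distance less than $\pi/2$ of the direction of $z$. The graph $T$ lies in an open ball of radius $\pi$, so it is a tree. Removing the open edge $c$ leaves two disjoint subtrees $T_1,T_2$, where $T_k$ contains the direction of $v_k$.

We claim that no spherical residue $R$ of $\Delta$ has chambers projecting into both $T_1$ and $T_2$. Suppose that $R$ does, and let $R^*\supset R$ be the residue of $\Delta^*$ of the same type. Then $\pr(R^*)$ is a residue containing two disjoint edges, so it is $R_y$. Thus $R^*$ and $R_y$ are parallel, and $\pr:R^*\to R_y$ is a bijection preserving adjacency \cite[Section 5.3]{AB08}. It sends an apartment of $R$ to a cycle in $T$, which is absurd.

In the residue of $\Delta$ at $v_k$, take a panel opposite to the panel $[v_1,v_2]$. At most one of its chambers fails to be opposite to $c$. Let $x_k$ be one that is opposite to $c$. Then $c_k=\pr(x_k)$ contains $[y,v_k]$ and differs from $c$, so $c_k\subset T_k$. The path $c_1,c,c_2$ lies in an apartment of $R_y$. Let $d_1$ be the chamber opposite to $c$ in that apartment. It is opposite to neither $c_1$ nor $c_2$. Let $d_0\in R_y$ maximize the sum of the gallery distances to $c,c_1,c_2$. Since panels are infinite, $d_0$ is opposite to all three.

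Put $\xi_n=\delta(\cdot,d_n)$ for $n=0,1$. We have $\xi_n(x)=\delta(x,\pr x)\,\delta(\pr x,d_n)$. So $\xi_0$ and $\xi_1$ agree when $\pr(x)=c$, and they differ at $x_1$ and $x_2$. Let $D_k$ be the set of $x\in\Delta$ with $\xi_0(x)\neq\xi_1(x)$ and $\pr(x)\subset T_k$.
\end{proof}

\begin{theorem}\label{nonFC}
If $(W,S)$ is not of type FC, then $\Phi$ fails to be injective for some expected $W$-decomposition of $\mathbb{C}$ coming from a building.
\end{theorem}
\begin{proof}
Let $I$ be $2$-spherical with $W_I$ infinite. We claim that $W_I$ contains three reflections that generate an infinite group and whose pairwise products have finite order. Suppose not. Let $T_0$ be the set of reflections $t\in W_I$ such that $st$ has finite order for all $s\in I$. It contains $I$. If $t\in T_0$ and $s,s'\in I$, then $\langle s,s',t\rangle$ is finite, so $sts\in T_0$. Hence $T_0$ contains all reflections of $W_I$. By conjugation, any product of two of them has finite order. But $W_I$ has infinitely many reflections and a torsion-free normal subgroup of finite index. Two distinct reflections are congruent modulo this subgroup, and their product has infinite order. This proves the claim.

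Let $W'$ be generated by three such reflections. We recall the following facts from \cite{Deo89,Dye90}. Let $\mathsf D$ be the set of elements of $W$ that lie on the same side as $e$ of every wall of $W'$. Each element of $W$ is uniquely of the form $w'd$, with $w'\in W'$ and $d\in\mathsf D$. The reflections in the walls bounding $\mathsf D$ form a Coxeter generating set $S'$ of $W'$, and $|S'|\leq3$. For $d\in\mathsf D$ and $s\in S$, either $ds\in\mathsf D$ or $s'=dsd^{-1}\in S'$. In the second case, for $w=d^{-1}w'd'$ with $d'\in\mathsf D$, we have $l(sw)>l(w)$ if and only if $s'w'$ is longer than $w'$ in $(W',S')$.

By Serre's criterion \cite[I.6.5]{Ser77}, $W'$ has property FA. So $S'$ is $2$-spherical, and $|S'|=3$ because $W'$ is infinite. Take $(\Delta',\delta')$, $\xi'_n$ and $D'_k$ as in Lemma \ref{triangle} for $(W',S')$. We subdivide $\Delta'$, as in the theory of weak buildings (see \cite{Cap05}), by setting
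\[
\Delta=\Delta'\times\mathsf D,\qquad\delta((x,d),(x',d'))=d^{-1}\delta'(x,x')d'.
\]
If $ds\in\mathsf D$, the only $s$-neighbour of $(x,d)$ is $(x,ds)$. Otherwise its $s$-neighbours are the $(x',d)$ with $\delta'(x,x')=dsd^{-1}$. With the facts above, this gives the axioms of a $W$-distance. It also shows that the residue of type $J$ of $(x,d)$ projects into a residue of $\Delta'$ of type $S'\cap dW_Jd^{-1}$, which is spherical if $J$ is. So $\Delta$ splits, with $\xi_n(x,d)=d^{-1}\xi'_n(x)$ and $D_k=D'_k\times\mathsf D$. Apply Lemma \ref{splits}.
\end{proof}

\section{Applications}\label{section4}

\subsection{Approximation properties of the covariance algebra}

\begin{theorem}\label{approx}
Let $(*)$ be nuclearity, exactness, WEP or LLP. For every expected $W$-decomposition, $\mathscr{C}$ has $(*)$ if and only if $\cC_I$ has $(*)$ for every essential $I\subset S$.
\end{theorem}
\begin{proof}
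We may replace $\mathscr{C}$ by $\cC=\cK\otimes\mathscr{C}$. The condition is necessary because of the conditional expectations of Lemma \ref{induction}.

Let $\cQ$ be a unital C$^*$-algebra, and let $\sigma$ and $\tau$ be commuting nondegenerate representations of $\cC$ and $\cQ$. Assume that $\sigma\times\tau$ is min-continuous on $\cC_I\odot\cQ$ for all essential $I$, including $I=\emptyset$. Proposition \ref{psi} gives $\psi$ with values in $\sigma(\cC)''\subset\tau(\cQ)'$. Then $(\sigma\times\tau,\psi)$ is an admissible pair for the system $\cA\otimes\cQ$, which has the same generators of finite type as $\cA$. By \eqref{compact} the pair is saturated at these generators. By Proposition \ref{essential}, $\sigma\times\tau$ is min-continuous on $\cC\odot\cQ$.

Taking all $\cQ$ proves the assertion for nuclearity. By Kirchberg's characterizations \cite{Kir93}, taking $\cQ=C^*(\mathbb{F}_\infty)$ or $\cQ=B(\ell^2)$ proves it for WEP or LLP. For exactness, let $\cI$ be an ideal of $\cQ$. A faithful nondegenerate representation of $(\cC\otimes\cQ)/(\cC\otimes\cI)$ gives commuting representations of $\cC$ and $\cQ/\cI$. Their product is min-continuous on $\cC_I\odot(\cQ/\cI)$ when $\cC_I$ is exact. Hence $(\cC\otimes\cQ)/(\cC\otimes\cI)=\cC\otimes(\cQ/\cI)$.
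\end{proof}

In finite type only $I=\emptyset$ is essential. So \cite[Theorem 4.22 and Corollary 4.24]{Les26} need no hypothesis other than finite type.

\begin{corollary}\label{rightangled}
Assume that $s$ is of finite type whenever $3\leq m_{s,t}<\infty$ for some $t$. This holds for all decompositions if $(W,S)$ is right-angled. If $\cA_I$ is nuclear (resp.\ exact) for every finite set $I$ of pairwise commuting generators, then $\mathscr{C}$ is nuclear (resp.\ exact).
\end{corollary}
\begin{proof}
By assumption, essential subsets consist of pairwise commuting generators. Let $I$ be a finite set of commuting generators. We show that $\cC_I$ has the property by induction on $|I|$. For $s\in I$, the restriction of $p_s^\perp$ to $X_I$ is the projection onto $X_{I\setminus\{s\}}$. By Lemma \ref{induction}, $p_s^\perp\cC_Ip_s^\perp\cong\cC_{I\setminus\{s\}}$. This is a full corner of the ideal $\cJ_s$ of $\cC_I$ generated by $\cB p_s^\perp$, so $\cJ_s$ has the property.

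Now $\cC_I=\cA_I+\sum_{s\in I}\cJ_s$. The sum of a subalgebra and an ideal is a quotient of a split extension of the former by the latter. Both properties pass to split extensions and to quotients, so $\cC_I$ has the property. Apply Theorem \ref{approx}.
\end{proof}

\subsection{Generalized polygons with coefficients}

We now show that Corollary \ref{rightangled} fails for arbitrary decompositions over any other Coxeter system. Fix $3\leq m<\infty$. Let $Y=\prod_{k\geq2}(\mathbb{Z}/k)^{\mathbb{N}}$, with its Haar probability measure, and let $\mathcal{O}\subset C(Y)$ be the algebra of locally constant functions. It has countable dimension. Finitely many elements of $\mathcal{O}$ involve only finitely many coordinates, and we call the other coordinates \emph{fresh}.

A \emph{labelled graph} is a graph, possibly with multiple edges, in which every edge joins a black vertex to a white vertex and every oriented edge carries a unitary of $\mathcal{O}$. Opposite orientations carry conjugate labels. For a path $\gamma$, let $u_\gamma$ be the product of its labels. A path is \emph{reduced} if it does not backtrack. Consider the condition
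\begin{enumerate}[label=\textbf{(G)}]
\item $\int u_\gamma=0$ for every nontrivial cyclically reduced closed path $\gamma$ of length at most $2m-2$.
\end{enumerate}
Call a pair of vertices $(v,v')$ \emph{relevant} if their colours are equal and $m$ is odd, or different and $m$ is even. Let $U(v,v')$ be the span of the $u_\gamma$, where $\gamma$ runs over the reduced paths of length at most $m-1$ from $v$ to $v'$. Under (G), these $u_\gamma$ are orthonormal. A \emph{polygon} is a labelled graph satisfying (G) in which $U(v,v')=\mathcal{O}$ for every relevant pair.

\begin{lemma}\label{polygon}
Let $W=\langle s,t\rangle$ with $m_{s,t}=m$. A polygon defines an expected $W$-decomposition of $C(Y)$, indexed by its edges, with $B_i=\mathbb{C}$ and $E_i=\int$.
\end{lemma}
\begin{proof}
Let $u_i$ be the label of the edge $i$, oriented from black to white. Put $L_{i,i}(e)=\mathbb{C}$. For $i\neq j$, put $L_{i,j}(s)=\mathbb{C}$ if $i$ and $j$ have the same black end, and $L_{i,j}(t)=\mathbb{C}u_i\bar u_j$ if they have the same white end. All other spaces $L_{i,j}(e)$, $L_{i,j}(s)$, $L_{i,j}(t)$ are zero. For an alternating word $\mathbf w=(s_1,\dots,s_n)$ put
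\[
L_{i,j}(\mathbf w)=\sum_{i_1,\dots,i_{n-1}}L_{i,i_1}(s_1)\cdots L_{i_{n-1},j}(s_n).
\]
The nonzero terms correspond to reduced paths $i,i_1,\dots,i_{n-1},j$ whose inner vertices have the colours prescribed by $\mathbf w$. Each is spanned by $u_\gamma$, where $\gamma$ is the subpath from the black end of $i$ to the black end of $j$.

Let $\mathbf w_0$ be either alternating word of length $m$. Let $v$ be the end of $i$ with the colour of its first letter, and $v'$ the end of $j$ with the colour of its last letter. The pair $(v,v')$ is relevant. In the universal cover, fix a lift of $i$. The lifts of $j$ reached by a word of length less than $m$, or by $\mathbf w_0$, are exactly those for which the lifts of $v$ and $v'$ are at distance at most $m-1$. Up to a common unitary factor, the corresponding functions are thus the orthonormal basis of $U(v,v')=\mathcal{O}$. So we have an algebraic orthogonal direct sum
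\[
\mathcal{O}=L_{i,j}(\mathbf w_0)\oplus\bigoplus_{|\mathbf w|<m}L_{i,j}(\mathbf w).
\]
In particular $L_{i,j}(\mathbf w_0)$ is the same for both choices of $\mathbf w_0$, and $L_{i,j}(w)$ is well defined for $w\in W$. The direct sum also gives density and the condition on $E_i$. The other axioms follow from the definition and the inclusions $L_{i,j}(r)L_{j,k}(r)\subset L_{i,k}(r)+L_{i,k}(e)$ for $r=s,t$.
\end{proof}

\begin{lemma}\label{completion}
Consider a finite labelled graph satisfying (G), a relevant pair $(v,v')$ and a real function $f\in\mathcal{O}$. One can attach finitely many paths of length $m-1$ from $v$ to $v'$, with new and distinct inner vertices, so that (G) still holds and $f\in U(v,v')$.
\end{lemma}
\begin{proof}
Let $U$ be the present space $U(v,v')$, which is finite-dimensional. We may replace $f$ by its component orthogonal to $U$ and assume that it is nonzero. If $v\neq v'$, put $g=f$. If $v=v'$, then $U$ is stable under conjugation, so $f$ is still real. In this case put $g=(1+\mathrm{i}\epsilon)f$, where $\epsilon$ is a fresh uniform sign, and note that $\int g^2=0$. In both cases $g\perp U$.

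Let $k=4n$ and $G=\sqrt k\,g/\|g\|_2$. For large $n$ we can write $G=n(1+\mathrm{i})(\zeta+\zeta')$ with unitaries $\zeta,\zeta'\in\mathcal{O}$. Let $z_1,\dots,z_k$ consist of $n$ copies of $\zeta,\zeta',\mathrm{i}\zeta,\mathrm{i}\zeta'$. Then $\sum_pz_p=G$ and $\sum_pz_p^2=0$. Use a fresh coordinate to choose a uniform permutation $\varphi$ of $\{1,\dots,k\}$, and put $h_p=z_{\varphi(p)}$. The average of $h_p$ over $\varphi$ is $G/k$, so $h_p\perp U$. For $p\neq q$ we get
\[
\int h_p\bar h_q=\frac{\|G\|_2^2-k}{k(k-1)}=0,\qquad\int h_p^2=0,\qquad\int h_ph_q=\frac{\int G^2}{k(k-1)}.
\]
The last integral vanishes if $v=v'$.

Attach $k$ paths whose products of labels are $h_1,\dots,h_k$. A new closed path as in (G) consists either of one new path and an old reduced path of length at most $m-1$, or of two new paths. In the first case its integral vanishes because $h_p\perp U$. In the second case its label is $h_p\bar h_q$ with $p\neq q$ or, if $v=v'$, possibly $h_ph_q$ or its conjugate. So (G) holds. The new space $U(v,v')$ contains $g$, and also $\bar g$ if $v=v'$. Hence it contains $f$.
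\end{proof}

\begin{theorem}\label{wild}
If $(W,S)$ is not right-angled, then $C(Y)$ has an expected $W$-decomposition with all $B_i=\mathbb{C}$ for which $\mathscr{C}$ is not exact.
\end{theorem}
\begin{proof}
Choose $s,t$ with $3\leq m=m_{s,t}<\infty$. A decomposition over $W_{\{s,t\}}$ extends to $W$ by putting $L_{i,j}(w)=0$ for $w\notin W_{\{s,t\}}$, and this does not change $\mathscr{C}$. So we assume that $S=\{s,t\}$.

Let $g_1,g_2$ be free generators of $\mathbb{F}_2$, and let $g_0=1$. Let $\Gamma_N$ be the finite quotients of $\mathbb{F}_2$ by a decreasing sequence of normal subgroups of finite index with trivial intersection. Reserve a coordinate $\omega\in\{0,1,2\}$ of $Y$. Start with two disjoint edges $i,i'$ labelled $1$. Let $o$ be the black end of $i$ and $o'$ the white end of $i'$. We alternate two operations on finite graphs.

The first operation is Lemma \ref{completion}. We schedule it so that every relevant pair of vertices that ever appears is eventually treated with every element of a fixed basis of $\mathcal{O}$ consisting of real functions.

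The second operation, at its $N$-th use, is as follows. Take fresh independent uniform cube roots of unity $a_\gamma$, for $\gamma\in\Gamma_N$, and put $b_\gamma=a_{g_\omega\gamma}$. Add a new edge $j_N$ labelled $1$, with new ends $y_N,y_N'$. For each $\gamma$, attach a path of length $m-2$ from $o$ to $y_N$ whose product of labels is $a_\gamma$, and a path of length $m-2$ from $o'$ to $y'_N$ whose product of labels is $b_\gamma$. All inner vertices are new and distinct.

Neither operation creates a reduced path of length at most $m-2$ between existing vertices. In particular $o$ and $o'$ are never adjacent. Let us check that the second operation preserves (G). A cyclically reduced closed path through $j_N$ contains a passage of length $2m-3$ between $o$ and $o'$, so it is longer than $2m-2$. Any other new closed path contains an excursion of length $2m-4$ from $o$ or from $o'$. Two excursions fit only if $m=3$, and then they make up the whole path. For excursions from $o$, the label is therefore either an old function times $a_{\gamma_1}\bar a_{\gamma_2}$ with $\gamma_1\neq\gamma_2$, or $a_{\gamma_1}\bar a_{\gamma_2}a_{\gamma_3}\bar a_{\gamma_4}$ with $\gamma_1\notin\{\gamma_2,\gamma_4\}$. In both cases the integral vanishes. The same holds at $o'$, since for fixed $\omega$ the $b_\gamma$ are a permutation of the $a_\gamma$.

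The union of these graphs is a polygon. Consider the decomposition given by Lemma \ref{polygon}. Each component of $\mathcal{X}$ is $L^2(Y)$. There are only finitely many reduced paths of length at most $m-2$ between two given vertices, while $\mathcal{O}$ is infinite-dimensional. So every vertex has degree at least $2$. For each edge $k$ and each $v\in W$ there is therefore a reduced path of type $v$ ending with $k$. The product $T$ of the corresponding creation operators of unitaries is such that $T^*T$ projects onto $\bigoplus_{u\leq v^{-1}w_0}\mathcal{X}_k(u)$, where $w_0$ is the longest element (see Lemma \ref{creation}). By M\"obius inversion, $\mathscr{C}$ contains the projection $\Pi_{k,u}$ onto each $\mathcal{X}_k(u)$.

Let $w$ and $w'$ be the elements of length $m-1$ beginning with $s$ and with $t$. The $j_N$-th components of $\mathcal{X}_i(w)$ and $\mathcal{X}_{i'}(w')$ have orthonormal bases $(a_\gamma)$ and $(b_\gamma)$. For $r=0,1,2$ put
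\[
T_r=3\,\Pi_{i,w}\,1_{\{\omega=r\}}\,\Pi_{i',w'}\in\mathscr{C}.
\]
On the $j_N$-th component we have $T_rb_\gamma=a_{g_r\gamma}$. So $T_rT_0^*$ acts on $\operatorname{span}\{a_\gamma\}\cong\ell^2\Gamma_N$ as left translation by $g_r$. Hence the C$^*$-algebra $M$ generated by the representation $\varrho$ of $\mathbb{F}_2$ on $\bigoplus_N\ell^2\Gamma_N$ is a quotient of a subalgebra of $\mathscr{C}$.

It remains to recall Wassermann's argument \cite{Was90} that $M$ is not exact. Let $\mu$ be a limit point of the states on $M\otimes M$ given by the unit vectors $|\Gamma_N|^{-1/2}\sum_\gamma\delta_\gamma\otimes\delta_\gamma$. Its second marginal is a trace whose GNS kernel $\cI$ satisfies $M/\cI=C^*_r(\mathbb{F}_2)$, and $\mu$ vanishes on $M\otimes\cI$. If $M$ were exact, $\mu$ would give a state on $M\otimes C^*_r(\mathbb{F}_2)$ equal to $1$ on each $\varrho(g)\otimes\lambda_g$. By Fell's absorption principle, $\mathbb{F}_2$ would be amenable.
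\end{proof}

\subsection{Exactness of the reduced \texorpdfstring{C$^*$-algebra}{C*-algebra}}

Until Theorem \ref{exact} we assume that $S$ is finite. Let $\Sigma$ be the Davis complex of $(W,S)$ with Moussong's CAT(0) metric $d$, and let $\Sigma_0$ be its fundamental chamber \cite{Dav08}. The action of $W$ is proper. The wall of each reflection bounds two closed convex half-spaces. The chamber $\Sigma_0$ is compact and is the intersection of the half-spaces containing it that are bounded by the walls of the $s\in S$. The stabilizer of a point $\kappa\in\Sigma_0$ is the finite group generated by $\{s\in S\mid s\kappa=\kappa\}$.

Fix $o\in\Sigma_0$, and write $\preceq$ for the Bruhat order. We have
\begin{equation}\label{monotone}
d(\kappa,uo)\leq d(\kappa,u'o)\qquad(\kappa\in\Sigma_0,\ u\preceq u').
\end{equation}
Indeed, we may assume that $u'=ru$ for a reflection $r$. The geodesic from $\kappa$ to $ruo$ then meets the wall of $r$, and reflecting its last part gives a path of the same length from $\kappa$ to $uo$.

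For $w\in W$ put $\hgt(w)=d(wo,\Sigma_0)$. Let $\kappa_w$ be the point of $\Sigma_0$ nearest to $wo$, and let $I(w)=\{s\in S\mid s\kappa_w=\kappa_w\}$. The set $I(w)$ is spherical, and the sublevel sets of $\hgt$ are finite.

\begin{lemma}\label{noreturn}
Let $I=I(w)$, let $c,c'\in W_Iw$, and let $v\in{}^IW\setminus\{e\}$. If $v^{-1}c\preceq c'$, then $\hgt(c)<\hgt(w)$.
\end{lemma}
\begin{proof}
Write $\kappa=\kappa_w$. As $W_I$ fixes $\kappa$, we have $d(\kappa,co)=d(\kappa,c'o)=\hgt(w)$. By \eqref{monotone},
\[
d(v\kappa,co)=d(\kappa,v^{-1}co)\leq\hgt(w).
\]
Since $v\notin W_I$, we have $v\kappa\neq\kappa$. By the CAT(0) inequality, all interior points of $[\kappa,v\kappa]$ are at distance less than $\hgt(w)$ from $co$. It remains to see that this segment starts in $\Sigma_0$. For $s\in I$, both of its ends lie in the closed half-space of $s$ containing $\Sigma_0$, because $l(sv)>l(v)$. For $s\notin I$, the point $\kappa$ lies in the interior of that half-space.
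\end{proof}

\begin{proposition}\label{wold}
Let $(\pi,\psi)$ be an admissible pair such that $H=\bigoplus_{w\in W}H_w$, where $H_w=\psi(1_w)H$. Assume that, for every spherical $I$, the restriction of $\pi$ to $\sum_{w\in W_I}F(w)$ extends to a representation $\pi_I$ of $\cA_I$. Then $\pi$ factors through a representation of $\cA$.
\end{proposition}
\begin{proof}
By (A1) and (A2), $\pi(F(s))H_c$ is contained in $H_{sc}$ if $l(sc)>l(c)$, and in $H_{sc}\oplus H_c$ otherwise. The usual estimate for folded galleries follows:
\begin{equation}\label{folded}
\pi(\tilde F(v))H_{c'}\subset\bigoplus_{z\preceq c'}H_{vz}.
\end{equation}
To check it by induction, let $v=s\cdot v_0$ be reduced and apply $\pi(F(s))$ to $H_{v_0z}$. Besides $H_{vz}$, we meet $H_{v_0z}$ only if $l(sv_0z)<l(v_0z)$. In that case the wall of $r=v_0^{-1}sv_0$ separates $z$ from $e$. So $v_0z=v(rz)$ with $rz\preceq z$.

Let $\cA'$ be the closure of $(\pi\oplus\lambda)(\tilde\cA)$. Let $M\subset H$ be the closed invariant subspace of vectors killed by the kernel of $\lambda:\cA'\to\cA$. We prove that $H_w\subset M$ by induction on $\hgt(w)$.

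Let $I=I(w)$. The space $L=\bigoplus_{c\in W_Iw}H_c$ is invariant under $\pi_I(\cA_I)$. Let $L'$ be the smallest closed $\pi_I(\cA_I)$-invariant subspace containing the $H_c$ with $c\in W_Iw$ and $\hgt(c)<\hgt(w)$. By induction $L'\subset M$. Let $\eta\in L\ominus L'$.

Let $u\notin W_I$ and write $u=u_Iv$, with $v\in{}^IW\setminus\{e\}$. Take $x\in\tilde F(u_I)$ and $y\in\tilde F(v)$. By \eqref{folded} and Lemma \ref{noreturn}, the orthogonal projection of $\pi(y)\eta$ onto $L$ lies in $L'$. On the other hand $\pi(x)^*\eta\in L\ominus L'$. Hence $\langle\eta,\pi(xy)\eta\rangle=0$. By Lemma \ref{induction}, the expectation $E_I$ maps $\cA$ onto $\cA_I$, and we obtain
\[
\langle\eta,\pi(a)\eta\rangle=\langle\eta,\pi_I(E_I(\lambda(a)))\eta\rangle
\]
for all $a\in\tilde\cA$. By continuity this holds for all $a\in\cA'$, so $\eta\in M$. Thus $H_w\subset L\subset M$.
\end{proof}

The last step of the next proof approximates the Fock representation by maps that factor through truncations of the Fock module. This idea goes back to Dykema \cite{Dyk04}.

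\begin{theorem}\label{exact}
Let $(W,S)$ be any Coxeter system. For every expected $W$-decomposition, $A^r$ is exact if and only if $\cA_I$ is exact for every spherical $I\subset S$.
\end{theorem}
\begin{proof}
We may replace $A^r$ by $\cA$. Exactness passes to subalgebras, so the condition is necessary. For the converse we may assume that $S$ is finite, since $\cA$ is the inductive limit of the systems $\cA_K$ with $K$ finite. Let $\cI$ be an ideal of a unital C$^*$-algebra $\cQ$, and let $x$ be in the kernel of $\cA\otimes\cQ\to\cA\otimes(\cQ/\cI)$. We must show that $x\in\cA\otimes\cI$.

Put $\cM=\mathcal{L}(X)$, and let $p_{=w}\in\cM$ be the projection onto $X(w)$. Let $\theta$ be a unital representation of $\cM\otimes\cQ$ with kernel $\cM\otimes\cI$. Let $H$ be the closed span of the ranges of the operators $\theta(bp_{=w}\otimes1)$, for $b\in\cB$ and $w\in W$. It is invariant under $\cA\otimes\cQ$ and under the image of $C(\Wb)$ in $\cM$. For spherical $I$, the restriction of $\theta$ to $\cA_I\otimes\cQ$ factors through $\cA_I\otimes(\cQ/\cI)$, because $\cA_I$ is exact. So we obtain an admissible pair on $H$ for the system $\cA\otimes(\cQ/\cI)$, and it satisfies the hypotheses of Proposition \ref{wold}. Hence $\theta(x)$ vanishes on $H$. Letting $b$ run through an approximate unit, we conclude that
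\begin{equation}\label{columns}
x(p_{=w}\otimes1)\in\cM\otimes\cI\qquad(w\in W).
\end{equation}

Now let $\sigma:\cC\to B(H_1)$ be the faithful representation given by the Fock pair. This pair is saturated at every generator, so Proposition \ref{finitestep} applies with $K=S$ and $J=\emptyset$. We get unital completely positive maps
\[
\phi_n:\cM\to B(H_1),\qquad\phi_n(T)=Z_n(T\otimes1)Z_n^*,
\]
that converge to $\sigma$ pointwise on $\cA$. Moreover $\phi_n(T)=\phi_n(Tq_n)$, where $q_n$ is a finite sum of projections $p_{=w}$. By \eqref{columns}, $(\phi_n\otimes\mathrm{id})(x)\in B(H_1)\otimes\cI$. In the limit, $(\sigma\otimes\mathrm{id})(x)\in B(H_1)\otimes\cI$. If $(e_\nu)$ is an approximate unit of $\cI$, it follows that $x(1\otimes e_\nu)\to x$. Thus $x\in\cA\otimes\cI$.
\end{proof}

\begin{remark}
For an amalgamated free product, the spherical parabolic subalgebras are the factors and the amalgamated subalgebra. For a graph product they are the minimal tensor products of the vertex algebras over cliques. For a group acting by $W$-isometries on an arbitrary building, the condition in Theorem \ref{exact} is exactness of the stabilizers of the spherical residues.
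\end{remark}

\end{document}
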